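\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cL}{\mathcal L}
\newcommand{\ol}{\overline}
\newcommand{\uv}{\underline v}

\begin{document}

\title[The sharp range of gradient regularity]{The sharp range of gradient regularity for singular parabolic equations in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider viscosity solutions of
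$$\partial_t u-\Phi(|Du|)\Delta_p^N u=f,$$
where $1<p<\infty$, $f$ is bounded, and $\Phi$ is a singular diffusion law. Under a doubling condition on $\Phi$, we prove that interior H\"older estimates for $Du$ hold if and only if $\Phi$ is integrable at the origin. For $\Phi(s)=s^\gamma$ this shows that the known range $\gamma>-1$ cannot be enlarged. However, only the length of the gradient can lose its continuity: for every $\gamma<0$, the direction of the gradient of a Lipschitz solution satisfies a H\"older estimate. The proof rests on the observation that a power of $|Du|-e\cdot Du$ is a subsolution of a linear equation without drift.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the spatial gradient of viscosity solutions to
\begin{equation}\label{eq}
\partial_t u-\Phi(|Du|)\Delta_p^N u=f\qquad\text{in }Q_1:=B_1\times(-1,0)\subset\R^n\times\R,
\end{equation}
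where
$$\Delta_p^Nu:=\Delta u+(p-2)|Du|^{-2}\langle D^2u\,Du,Du\rangle$$
is the normalized $p$-Laplacian. Throughout, $1<p<\infty$, the function $f$ is continuous and bounded, and $\Phi:(0,\infty)\to(0,\infty)$ satisfies, for some $m>0$,
\begin{equation}\label{law}
\Phi(1)=1,\qquad \Phi\text{ is nonincreasing},\qquad s^m\Phi(s)\text{ is nondecreasing}.
\end{equation}
The model is $\Phi(s)=s^\gamma$ with $-m\le\gamma\le0$.

For $\gamma=p-2$ the model is the parabolic $p$-Laplace equation, whose gradient regularity goes back to DiBenedetto and Friedman \cite{DF} and Wiegner \cite{Wie}. For $\gamma=0$ it is the normalized equation, treated by Jin and Silvestre \cite{JS} when $f=0$ and by Attouchi and Parviainen \cite{AP} for bounded $f$; see \cite{ABM} for unbounded $f$. Imbert, Jin, and Silvestre \cite{IJS} proved that $Du$ is H\"older continuous for all $\gamma>-1$ when $f=0$. A bounded right-hand side was added by Attouchi \cite{A} for $\gamma>0$ and by Attouchi and Ruosteenoja \cite[Theorem 1.1]{AR} for $-1<\gamma<0$. The last result is our starting point.

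It has since been extended in several directions. Sums of two powers are studied in \cite{FZ,BSS}. Fully nonlinear operators are studied in \cite{LLY} and, without convexity, by Kim and Kim \cite{KK}. Wang, Zhang, and Jiang \cite{WZJ} showed that the H\"older exponent tends to $1$ as $(p,\gamma)\to(2,0)$. In all these works the singularity is a power $\gamma>-1$. The Orlicz theory in divergence form \cite{OSS} likewise requires the flux to vanish like a positive power. Tsubouchi \cite{Ts} proved gradient continuity in the presence of a $1$-Laplacian, but there the singularity $|Du|^{-1}$ acts only in the directions orthogonal to $Du$.

We determine which singularities are admissible, and what remains true for the others. Set
$$N=N(\Phi):=\int_0^1\Phi(s)\,ds\in[1,\infty].$$

\begin{theorem}\label{thmA}
Let $\Phi$ satisfy \eqref{law}.
\begin{enumerate}[\rm(a)]
\item Suppose that $m<2$ and $N<\infty$. There are $\alpha\in(0,1)$ and $\kappa>0$, depending only on $n,p,m$, such that every bounded viscosity solution of \eqref{eq} satisfies
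\begin{align*}
|Du(x,t)-Du(y,s)|&\le CN^\kappa\big(|x-y|^\alpha+|t-s|^{\alpha/2}\big),\\
|u(x,t)-u(x,s)|&\le CN^\kappa|t-s|^{(1+\alpha)/2}
\end{align*}
for $(x,t),(y,s)\in Q_{1/2}$. Here $C=C(n,p,m,\|u\|_{L^\infty(Q_1)},\|f\|_{L^\infty(Q_1)})$.
\item Suppose that $N=\infty$. Then \eqref{eq} with $f=0$ has a bounded classical solution, with $0<|Du|\le1$, whose gradient is not uniformly continuous in $Q_{1/2}$.
\end{enumerate}
\end{theorem}

The distance between two nonzero vectors $q,q'$ is comparable to the sum of a radial part $\big||q|-|q'|\big|$ and an angular part $\min\{|q|,|q'|\}\big|\frac q{|q|}-\frac{q'}{|q'|}\big|$. Our second result says that the angular part of the gradient estimate holds however strong the singularity is.

\begin{theorem}\label{thmB}
Let $\Phi$ satisfy \eqref{law} and let $u$ be a bounded viscosity solution of \eqref{eq}. If $m\ge2$, assume also that $u$ is Lipschitz in $x$, uniformly in $t$. There is $\alpha=\alpha(n,p,m)\in(0,1)$ such that
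$$\min\{|Du(P)|,|Du(P')|\}\left|\frac{Du(P)}{|Du(P)|}-\frac{Du(P')}{|Du(P')|}\right|\le C\big(|x-y|^\alpha+|t-s|^{\alpha/2}\big)$$
for all $P=(x,t)$ and $P'=(y,s)$ in $Q_{1/2}$ at which $Du$ exists and is nonzero. The constant $C$ depends only on $n,p,m$, $\|f\|_{L^\infty(Q_1)}$, and on $\|u\|_{L^\infty(Q_1)}$ if $m<2$ or $\|Du\|_{L^\infty(Q_1)}$ if $m\ge2$.
\end{theorem}

For $\Phi(s)=s^\gamma$ these theorems cover the whole singular range.
\begin{itemize}
\item If $-1<\gamma<0$, we take $m=1$ and recover the theorem of \cite{AR}, with an exponent independent of $\gamma$ and a constant $C(1+\gamma)^{-\kappa}$. Growth by some power of $(1+\gamma)^{-1}$ is unavoidable (Remark \ref{remN}).
\item If $\gamma\le-1$, that theorem is false, even for $f=0$.
\item Its angular part holds for all bounded solutions if $\gamma>-2$, and for all Lipschitz solutions if $\gamma\le-2$. For $\gamma<-2$ bounded solutions need not be Lipschitz (Remark \ref{remLip}).
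\end{itemize}

Theorem \ref{thmA} also settles borderline laws. For $b>0$, the law
$$\Phi(s)=s^{-1}\big(1+b^{-1}\log_+(1/s)\big)^{-b}$$
satisfies \eqref{law} with $m=1$, and the H\"older estimate holds exactly when $b>1$. The usual scale-invariant iteration does not reach such laws. Indeed, the rescaled laws $\Phi(\Lambda s)/\Phi(\Lambda)$ converge to $1/s$ as $\Lambda\to0$, and for $1/s$ the estimate is false.

Let us describe the proof. As in \cite{JS,IJS}, we prove a priori estimates for a regularized equation by a method of alternatives, and we absorb quadratic gradient terms by a nonlinear change of unknown in the tradition of \cite{LSU}. In those works, a gradient that is close to a nonzero vector on most of a cylinder is close to it everywhere in a smaller cylinder. This fails when $N=\infty$, because a flat region can invade the cylinder in an arbitrarily short time. Such a collapse is familiar from very fast diffusion; see \cite{RV}.

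We therefore follow the quantity $|Du|-e\cdot Du$, $|e|=1$, which is not increased by flattening. A power of it is a subsolution of a linear equation without drift. We show that either its supremum, for a new vector $e$, or the supremum of $|Du|$ decreases in a smaller cylinder. Improving an approximate monotonicity from scale to scale is an idea familiar from Caffarelli's work on free boundaries \cite{Caf}. This leads to Theorem \ref{thmB}. Consequently solutions are almost one-dimensional and monotone at small scales, so any flat region is wide. When $N<\infty$ a wide flat region moves slowly. This excludes the collapse and gives Theorem \ref{thmA}(a).

Section \ref{sec2} contains the notation and the intermediate lemmas. The two iterations are carried out in Sections \ref{sec3} and \ref{sec4}, and the estimates for viscosity solutions are deduced in Section \ref{sec5}. Section \ref{sec6} contains the counterexamples. The proofs of the Lipschitz lemma and of the approximation lemma are given in Section \ref{sec7}.

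\section{Preliminaries}\label{sec2}

\subsection{Notation}
We write $Q_r(x_0,t_0):=B_r(x_0)\times(t_0-r^2,t_0)$ and $Q_r:=Q_r(0,0)$. Inequalities between continuous functions are extended to closures without comment. A constant is \emph{universal} if it depends only on $n,p,m$. Unless stated otherwise, $c$ and $C$ are positive universal constants. For $q\ne0$ put
$$a(q):=\Phi(|q|)\Big(\Id+(p-2)\frac{q\otimes q}{|q|^2}\Big),$$
so that \eqref{eq} reads $\partial_tu-a(Du):D^2u=f$. By \eqref{law}, $\Phi$ is locally Lipschitz, $1\le\Phi(s)\le s^{-m}$ for $s\le1$, and
\begin{equation}\label{ell}
c\,\Phi(|q|)\Id\le a(q)\le C\,\Phi(|q|)\Id,\qquad |Da(q)|\le C\,\Phi(|q|)/|q|.
\end{equation}

\begin{definition}\label{def}
A continuous function $u$ is a viscosity subsolution of \eqref{eq} if the following two conditions hold at every point $P_0=(x_0,t_0)$.
\begin{enumerate}[(i)]
\item If $\varphi\in C^{2,1}$, $u-\varphi$ has a local maximum at $P_0$, and $D\varphi(P_0)\neq0$, then $\partial_t\varphi-a(D\varphi):D^2\varphi\le f$ at $P_0$.
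\item If $g\in C^1$, $u-g(t)$ has a local maximum at $P_0$, and $u(\cdot,t_0)$ is constant near $x_0$, then $g'(t_0)\le f(P_0)$.
\end{enumerate}
It is a viscosity solution if, in addition, $-u$ is a subsolution with right-hand side $-f$.
\end{definition}

Condition (ii) is a special case of the condition at critical points in \cite{Dem,AR}, so our results apply to the solutions considered there.

The \emph{rescaling of $u$ at $(x_0,t_0)$ with radius $r$ and slope $\Lambda$} is
$$\tilde u(x,t):=\frac{u\big(x_0+rx,\ t_0+r^2t/\Phi(\Lambda)\big)}{r\Lambda}.$$
It solves \eqref{eq} with the law $\tilde\Phi(s)=\Phi(\Lambda s)/\Phi(\Lambda)$ and with a right-hand side bounded by $r\|f\|_\infty/(\Lambda\Phi(\Lambda))$. The law $\tilde\Phi$ satisfies \eqref{law} with the same $m$, and
\begin{equation}\label{Nscale}
N(\tilde\Phi)\le N(\Phi)/\Lambda\quad\text{if }\Lambda\le1,\qquad N(\tilde\Phi)\le N(\Phi)/\Phi(\Lambda)\quad\text{if }\Lambda\ge1.
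\end{equation}

A \emph{regular solution} in a cylinder is a solution $U$ of \eqref{eq} with $f=0$ and a smooth law satisfying \eqref{law}, such that $U$ is smooth and $DU\ne0$ on the closed cylinder. No estimate will depend on this qualitative smoothness or on $\inf|DU|$.

\subsection{Intermediate lemmas}
The first lemma is a version of \cite[Lemma 2.3]{AR} for general laws. It involves only the oscillation on time slices.

\begin{lemma}\label{lip}
There is a universal $\eta_1\in(0,1)$ with the following property. Let $u$ be a viscosity solution of \eqref{eq}, let $|q_0|\in\{0,1\}$, and set $w:=u-q_0\cdot x$. If $|f|\le\eta_1$ and $\osc_{B_1}w(\cdot,t)\le\eta_1$ for all $t\in(-1,0)$, then
$$|w(x,t)-w(y,t)|\le\tfrac14|x-y|\qquad\text{for }(x,t),(y,t)\in Q_{1/2}.$$
\end{lemma}

\begin{corollary}\label{lipcor}
If $m<2$, a bounded viscosity solution of \eqref{eq} is Lipschitz in $x$ in $Q_{3/4}$, with constant $L=C(1+\|u\|_\infty+\|f\|_\infty)^{2/(2-m)}$.
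\end{corollary}

\begin{proof}
Rescale at a point of $Q_{3/4}$ with slope $L\ge1$ and radius $\frac14\sqrt{\Phi(L)}$. Since $\Phi(L)\ge L^{-m}$, the new oscillation and right-hand side are at most $8(\|u\|_\infty+\|f\|_\infty)L^{m/2-1}$. Now apply Lemma \ref{lip} with $q_0=0$.
\end{proof}

The next lemma reduces matters to regular solutions in one more space dimension.

\begin{lemma}\label{approx}
Let $u$ be a viscosity solution of \eqref{eq} which is $L$-Lipschitz in $x$ in $Q_{3/4}$, with $L\ge1$, and let $|f|\le F$. Let $P_0\in Q_{1/2}$ and $0<R\le1/8$. For small $\eps>0$ there are smooth laws $\Phi_\eps\ge L^{-m}/2$ satisfying \eqref{law} and $N(\Phi_\eps)\le2N(\Phi)$, and functions $v_\eps$, such that
\begin{equation}\label{close}
\limsup_{\eps\to0}\|u-v_\eps\|_{L^\infty(Q_R(P_0))}\le FR^2.
\end{equation}
Moreover, for $(x,t)\in Q_{R/2}(P_0)$ and $x_{n+1}\in\R$, the function
$$U_\eps:=v_\eps(x,t)+\eps x_{n+1}$$
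is a regular solution with the law $\Phi_\eps$ in $n+1$ space variables, and $|DU_\eps|\le L'$, where $L'=L'(n,p,m,L,F)\ge1$.
\end{lemma}

Finally we record the classical estimates in the form in which we use them.

\begin{lemma}\label{classical}
Let $U$ be a regular solution with $|DU-q_0|\le|q_0|/4$ in $Q_\rho$, where $\rho,|q_0|\in[c_0,1]$. Then $|D^2U|+|\partial_tU|\le C$ in $Q_{\rho/2}$. For every $\xi\in\R^n$ and $|x|\le\rho/4$,
$$|\xi\cdot DU(x,0)-\xi\cdot DU(0,0)|\le C|x|^\beta\sup_{Q_\rho}|\xi\cdot DU|.$$
Here $C$ and $\beta\in(0,1)$ depend only on $n,p,m,c_0$.
\end{lemma}

Indeed, $a$ is uniformly elliptic and Lipschitz on the ball $|q-q_0|\le|q_0|/4$. So $DU$ is H\"older continuous by \cite[Chapter VI, Theorem 1.1]{LSU}, and the Schauder estimates give the first claim. Then $\xi\cdot DU$ solves a uniformly parabolic linear equation with bounded drift, and the second claim is the Krylov--Safonov estimate \cite{KS}.

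\section{Two alternatives and iteration for the direction}\label{sec3}

In this section and the next, $U$ is a regular solution in any space dimension. We write
$$\lambda:=|DU|,\qquad\nu:=DU/\lambda,\qquad\cL:=\partial_t-a(DU):D^2,\qquad z_e:=\lambda-e\cdot DU,$$
where $|e|\in\{0,1\}$. Thus $z_0=\lambda$, and for $|e|=1$
\begin{equation}\label{ze}
z_e=\tfrac\lambda2|\nu-e|^2\le2\lambda.
\end{equation}
We have $\cL U=0$. Differentiating the equation gives
\begin{equation}\label{diff}
\cL\,\partial_lU=b\cdot D\partial_lU,\qquad\text{where }|b|\le C\Phi(\lambda)|D^2U|/\lambda.
\end{equation}

\begin{lemma}\label{sub}
There is a universal integer $k\ge2$ such that, wherever $z_e>0$,
$$\cL z_e^k\le-c\,\Phi(\lambda)\,z_e^k\,|D^2U|^2/\lambda^2.$$
\end{lemma}

\begin{proof}
Write $z=z_e=\lambda(1-e\cdot\nu)$, and set $X:=|D\log z|$ and $Y:=|D\nu|/\sqrt{1-e\cdot\nu}$. Since $\nu\cdot\partial_i\nu=0$,
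$$|e\cdot\partial_i\nu|\le|e-(e\cdot\nu)\nu|\,|\partial_i\nu|\le\sqrt{2(1-e\cdot\nu)}\,|\partial_i\nu|.$$
Hence $|D\log\lambda|\le X+\sqrt2\,Y$. Also $|D\nu|\le\sqrt2\,Y$, and therefore
\begin{equation}\label{hess}
|D^2U|^2/\lambda^2=|D\log\lambda|^2+|D\nu|^2\le6(X^2+Y^2).
\end{equation}
By \eqref{diff} and the chain rule, $\cL z=b\cdot Dz-\lambda\,a_{ij}\,\partial_i\nu\cdot\partial_j\nu$. Using \eqref{ell}, \eqref{hess} and $\lambda|D\nu|^2=zY^2$, we get
$$\frac{\cL z^k}{k\,\Phi(\lambda)z^k}\le C(X+Y)X-cY^2-c(k-1)X^2.$$
For large $k$ the right-hand side is at most $-\frac c2(X^2+Y^2)$. We conclude by \eqref{hess}.
\end{proof}

If $z_e$ is almost maximal at some point, then $U$ is almost affine at earlier times. It is important that $\delta$ below depends neither on $\zeta$ nor on $\ell$.

\begin{lemma}\label{extremal}
For each $\tau\in(0,1/2)$ there is $\delta(\tau)\in(0,1/2)$, depending also on $n,p,m$, with the following property. Let $\lambda\le1$ and $z_e\le\zeta$ in $Q_1$, where $\zeta>0$, and let $P_0=(x_0,t_0)\in Q_{1/2}$ satisfy $z_e(P_0)\ge(1-\delta(\tau))\zeta$. Set
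$$q_0:=DU(P_0),\qquad\ell:=|q_0|,\qquad T:=\frac1{4\Phi(\ell)},\qquad t_1:=t_0-\tau^2T,$$
and $\phi:=U-U(P_0)-q_0\cdot(x-x_0)$. Then
\begin{align}
|\phi|&\le\tau\ell&&\text{in }B_{1/4}(x_0)\times(t_0-T,t_1],\label{ex1}\\
|DU-q_0|&\le\ell/4&&\text{in }B_{1/8}(x_0)\times[t_1-T/16,t_1].\label{ex2}
\end{align}
\end{lemma}

\begin{proof}
Rescale at $P_0$ with radius $1/2$ and slope $\ell$, keeping the notation. Then $P_0=(0,0)$, $|q_0|=1$, and $z_e\le\zeta\le4$ in $Q_1$. From now on we do not use an upper bound for $\lambda$. Let $h:=\min\{\tau,\eta_1\}/28$. It suffices to prove that
\begin{equation}\label{ex3}
|\phi|\le7h\qquad\text{in }B_{1/2}\times(-1,-\tau^2].
\end{equation}
Indeed, \eqref{ex3} gives \eqref{ex1}, and Lemma \ref{lip} applied in $Q_{1/2}(0,-\tau^2)$ gives \eqref{ex2}.

For $\sigma\in(0,1)$ consider
$$W:=1-(z_e/\zeta)^k+\sigma\big(|DU-q_0|^2+\phi^2\big)\ge0.$$
Then $W(0,0)\le k\delta$. On the set $\{W<\sigma/4\}$ we have $1/2\le\lambda\le3/2$ and $(z_e/\zeta)^k\ge3/4$. There $\cL$ is uniformly parabolic with universal constants, and by \eqref{diff} and $\cL\phi=0$,
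$$\cL|DU-q_0|^2\ge-C|D^2U|^2,\qquad\cL\phi^2\ge-C|DU-q_0|^2.$$
By Lemma \ref{sub} we can fix a universal $\sigma$ such that
\begin{equation}\label{Wsup}
\cL W+CW\ge0\qquad\text{on }\{W<\sigma/4\}.
\end{equation}

Let $|y|\le5/8$ and $-1<s\le-\tau^2$. We claim that, if $\delta$ is small, $B_h(y)\times\{s\}$ contains a point where $W<\sigma h^2$, and hence $|\phi|\le h$. Suppose not. In the tube $\{\psi>0,\ s\le t\le0\}$, where $\psi:=1-h^{-2}|x-ty/s|^2$, consider
$$B:=\sigma h^2e^{-K(t-s)}\psi^2.$$
On $\{W<\sigma/4\}$ we have
$$\cL B+CB\le\sigma h^2e^{-K(t-s)}\big((C-K)\psi^2+C'\psi-c'(1-\psi)\big)<0$$
if $K$ is large, where $c',C',K$ depend on $\tau$. Since $W\ge B$ on the bottom and sides of the tube and $B<\sigma/4$, \eqref{Wsup} shows that $W-B$ cannot have a negative minimum. Thus $k\delta\ge W(0,0)\ge\sigma h^2e^{-K}$, which is false for small $\delta$. The claim follows.

If $|\xi-e|\le1$, then $|\xi|\le2$ and $\xi\cdot DU\ge-z_e\ge-4$, so $\xi\cdot D\phi\ge-6$. Let $x\in B_{1/2}$. By the claim there are $\xi_\pm\in B_1(e)$ with $|\phi(x\pm h\xi_\pm,s)|\le h$. Therefore
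$$-7h\le\phi(x-h\xi_-,s)-6h\le\phi(x,s)\le\phi(x+h\xi_+,s)+6h\le7h.$$
This is \eqref{ex3}.
\end{proof}

The next lemma carries an upper bound for $z_e$ forward in time.

\begin{lemma}\label{forward}
Let $t_1<0$, $\theta>0$ and $0<\lambda_0\le1$. Suppose that $z_e\le A$ in $B_\rho\times[t_1,0]$, that $z_e\le\theta$ on $B_\rho\times\{t_1\}$, and that $\lambda\ge\lambda_0$ at the points of this cylinder where $z_e>\theta$. Then
$$z_e^k\le\theta^k+CA^k\lambda_0^{-m}\rho^{-2}|t_1|\qquad\text{in }B_{\rho/2}\times[t_1,0].$$
\end{lemma}

\begin{proof}
Fix $x_1\in B_{\rho/2}$ and let $B:=\theta^k+4A^k\rho^{-2}\big(|x-x_1|^2+C\lambda_0^{-m}(t-t_1)\big)$. Then $z_e^k\le B$ on the parabolic boundary of the cylinder. Where $z_e^k>B$ we have $\Phi(\lambda)\le\lambda_0^{-m}$, so $\cL B>0\ge\cL z_e^k$ if $C$ is large. Hence $z_e^k\le B$ everywhere, and we take $x=x_1$.
\end{proof}

We can now prove the main step.

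\begin{proposition}\label{step}
There are universal $\delta,\rho\in(0,1/2)$ and $C_1\ge1$ with the following property. If $\lambda\le1$ and $z_e\le\zeta$ in $Q_1$, where $|e|=1$ and $\zeta>0$, then one of the following alternatives holds.
\begin{enumerate}[\rm(I)]
\item There is a unit vector $e'$ such that $z_{e'}\le(1-\delta)\zeta$ in $Q_\rho$.
\item There is $\Lambda\in[\zeta/2,1/2]$ such that $\lambda\le\Lambda$ in $Q_{\Lambda^{C_1}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1. Points with a small gradient.} Let $\tau_0\le1/64$ be chosen below, and let $\delta_0:=\delta(\tau_0)$. Suppose that some $P_0\in Q_{\tau_0}$ has $\ell:=\lambda(P_0)\le\tau_0$ and $z_e(P_0)\ge(1-\delta_0)\zeta$. Lemma \ref{extremal} gives a time $t_1$ such that
$$\lambda\le2\ell\ \text{ on }B_{1/16}\times\{t_1\},\qquad\tau_0^2\ell^m/4\le|t_1|\le2\tau_0^2.$$
Put $\theta:=\max\{2\ell,|t_1|^{1/(k+m)}\}$. Lemma \ref{forward}, applied to $z_0=\lambda$ with $A=1$ and $\lambda_0=\theta$, gives
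$$\lambda\le\Lambda:=C\theta\qquad\text{in }B_{1/32}\times[t_1,0],$$
with $C\ge1$ independent of $\tau_0$. Fix a universal $\tau_0$ so small that $\Lambda\le1/2$. In both cases of the definition of $\theta$ we have $|t_1|\ge c\,\theta^{k+m}$. So the last cylinder contains $Q_{\Lambda^{C_1}}$ for a universal $C_1$. Finally $\zeta\le2z_e(P_0)\le4\ell\le2\Lambda$, and (II) holds.

We may therefore assume from now on that
\begin{equation}\label{tip}
z_e<(1-\delta_0)\zeta\qquad\text{in }Q_{\tau_0}\cap\{\lambda\le\tau_0\}.
\end{equation}

\textbf{Step 2. A better direction at an earlier time.} Let $\tau\le\tau_0/2$ be chosen in Step 3; the constants $c,C,\beta,\rho_0,\lambda_0$ below do not depend on it. Let $\delta_1:=\min\{\delta(\tau),\delta_0\}$. If $z_e\le(1-\delta_1)\zeta$ in $Q_\tau$, then (I) holds. Otherwise take $P_0\in Q_\tau$ with $z_e(P_0)>(1-\delta_1)\zeta$. By \eqref{tip}, $\ell=\lambda(P_0)>\tau_0$. Lemma \ref{extremal} gives $t_1$ with $c\tau^2\le|t_1|\le2\tau^2$ such that $|DU-q_0|\le\ell/4$ in $Q_c(0,t_1)$.

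The component $D'U:=DU-(e\cdot DU)e$ satisfies $|D'U|^2\le2\lambda z_e\le2\zeta$. By Lemma \ref{classical}, for $|x|\le c$,
$$|DU(x,t_1)-DU(0,t_1)|\le C|x|,\qquad|D'U(x,t_1)-D'U(0,t_1)|\le C\sqrt\zeta\,|x|^\beta.$$
For vectors $q,\tilde q$ with components $q',\tilde q'$ orthogonal to $e$,
$$q\wedge\tilde q=(e\cdot q)\,e\wedge(\tilde q'-q')+q'\wedge(\tilde q-q).$$
Hence $|DU(x,t_1)\wedge DU(0,t_1)|\le C\sqrt\zeta\,|x|^\beta$. These two gradients have length at least $3\tau_0/4$ and form an acute angle. So, with $e':=\nu(0,t_1)$, we have $z_{e'}(x,t_1)\le C\zeta|x|^{2\beta}$. We can thus fix a universal $\rho_0\le\tau_0$ such that
\begin{equation}\label{init}
z_{e'}\le\zeta/2\qquad\text{on }B_{\rho_0}\times\{t_1\}.
\end{equation}

\textbf{Step 3. Later times.} By \eqref{ze} at $(0,t_1)$ we have $|e'-e|^2\le3\zeta/\tau_0$. Using \eqref{ze} again,
$$\sqrt{z_{e'}}\le\sqrt{z_e}+\sqrt{2\lambda\zeta/\tau_0}\qquad\text{in }Q_1.$$
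In particular $z_{e'}\le C\zeta$ in $Q_1$. By \eqref{tip} there is also a universal $\lambda_0\le\tau_0$ such that
$$z_{e'}\le\theta:=(1-\delta_0/2)\zeta\qquad\text{in }Q_{\tau_0}\cap\{\lambda\le\lambda_0\}.$$
Together with \eqref{init}, this allows us to apply Lemma \ref{forward}. We obtain
$$z_{e'}^k\le\big((1-\delta_0/2)^k+C\tau^2\big)\zeta^k\qquad\text{in }B_{\rho_0/2}\times[t_1,0].$$
Fix a universal $\tau$ for which the right-hand side is at most $(1-\delta_0/4)^k\zeta^k$. Since $|t_1|\ge c\tau^2$, alternative (I) holds with suitable universal $\delta$ and $\rho$.
\end{proof}

\begin{corollary}\label{dir}
There is a universal $\alpha_0\in(0,1)$ with the following property. If $\lambda\le1$ in $Q_1$, then for each $r\in(0,1]$ there is a unit vector $e$ such that
$$\big|DU-|DU|e\big|\le Cr^{\alpha_0}\qquad\text{in }Q_r.$$
\end{corollary}

\begin{proof}
We construct numbers $r_j,\Lambda_j,\zeta_j$ and unit vectors $e_j$ such that $\zeta_j\le2\Lambda_j$ and
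\begin{equation}\label{ind}
\lambda\le\Lambda_j,\quad z_{e_j}\le\zeta_j\qquad\text{in }B_{r_j}\times\big(-r_j^2/\Phi(\Lambda_j),0\big).
\end{equation}
Start with $r_0=\Lambda_0=1$, $\zeta_0=2$ and any $e_0$. Given step $j$, rescale with radius $r_j$ and slope $\Lambda_j$, and apply Proposition \ref{step} with $\zeta=\zeta_j/\Lambda_j$. Define $(r_{j+1},\Lambda_{j+1},\zeta_{j+1},e_{j+1})$ as
$$\big(\rho r_j,\ \Lambda_j,\ (1-\delta)\zeta_j,\ e'\big)\ \text{ in case (I)},\qquad\big(\Lambda^{C_1}r_j,\ \Lambda\Lambda_j,\ \zeta_j,\ e_j\big)\ \text{ in case (II)}.$$
In case (II), $\Lambda_{j+1}\ge\zeta_j/2$. Since $\Phi$ is nonincreasing, \eqref{ind} holds for $j+1$.

Let $\pi_j:=\zeta_j\Lambda_j/2$. Then $\pi_0=1$, $\pi_j\le\min\{\Lambda_j,\zeta_j/2\}$ and $\zeta_j\le2\sqrt{\pi_j}$. In both cases
$$\pi_j^2/2\le\pi_{j+1}\le(1-\delta)\pi_j,\qquad r_{j+1}/r_j\ge(\pi_{j+1}/\pi_j)^{C}.$$
Hence $r_j\ge\pi_j^C$. As $1/\Phi(\Lambda_j)\ge\pi_j^m$, the cylinder in \eqref{ind} contains $Q_{\pi_j^{C_2}}$ for a universal $C_2\ge1$. Given $r$, let $j$ be the largest index with $r\le\pi_j^{C_2}$. Then $r>(\pi_j^2/2)^{C_2}$, so in $Q_r$
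$$|DU-\lambda e_j|^2=2\lambda z_{e_j}\le4\sqrt{\pi_j}\le Cr^{1/(4C_2)}.$$
We take $\alpha_0=1/(8C_2)$.
\end{proof}

\section{Control in time and iteration for the length}\label{sec4}

In this section $m<2$ and $N<\infty$, and we write $\Psi(s):=\int_0^s\Phi$. The following modulus of continuity in time is independent of $N$, provided that $U$ is almost one-dimensional on a ball of radius comparable to $N$.

\begin{lemma}\label{time}
There is a universal $h_0\in(0,1)$ with the following property. Let $0<h\le h_0$, $0\le E\le1$ and $|e|=1$. Let $U$ be a regular solution in $B_{5N}\times[s,s+h]$ such that $|DU-\lambda e|\le E/(5N)$ in this cylinder and $\lambda\le1$ in $B_{1/2}\times[s,s+h]$. Then
$$|U(0,s+h)-U(0,s)|\le E+C\sqrt h.$$
\end{lemma}

\begin{proof}
Let $\varrho(x):=|x+2Ne|-2N$ and $\mathcal D:=\{\varrho\le1/2\}\subset B_{5N}$. Note that $x\cdot e\le\varrho(x)$. For $x\in\mathcal D$, the point $y:=(x\cdot e)_+e$ satisfies $(y-x)\cdot e\ge0$, $|y-x|\le5N$ and $|y|\le\varrho(x)_+$. Hence
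\begin{equation}\label{oned}
U(x,t)\le U(y,t)+E\le U(0,t)+\varrho(x)_++E.
\end{equation}

Let $M:=h^{-1/2}$, and define
$$g(\varrho):=\begin{cases}\Psi^{-1}\big((N+M\varrho)_+\big),&\varrho\le0,\\1+M\varrho,&\varrho\ge0,\end{cases}\qquad V(\varrho):=\int_{-\infty}^\varrho g.$$
Then
$$V(\varrho)\ge\varrho_++\frac M2\varrho_+^2,\qquad V(0)=\frac1M\int_0^1\sigma\Phi(\sigma)\,d\sigma\le\frac1{(2-m)M}.$$
At points of $\mathcal D$ where $g(\varrho)>0$ we have $|x+2Ne|\ge N$, and $V$ is $C^2$. There $\Phi(g)g'\le M$, and $\Phi(g)g\le N+M$ because $\sigma\Phi(\sigma)\le\Psi(\sigma)$ for all $\sigma$ and $\Phi(\sigma)\le1$ for $\sigma\ge1$. Consequently, for a universal $C_3$,
$$\Phi(g)\,\Delta_p^N\big(V(\varrho(x))\big)=\Phi(g)\Big((p-1)g'+\frac{(n-1)g}{|x+2Ne|}\Big)<C_3M.$$

Let $t^*\le s+h$ be maximal such that $U(0,t)-U(0,s)\le M/8$ on $[s,t^*]$, and put
$$B(x,t):=U(0,s)+E+V(\varrho(x))+C_3M(t-s).$$
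By \eqref{oned}, $U\le B$ on the parabolic boundary of $\mathcal D\times[s,t^*]$. At a positive maximum of $U-B$ we would have $DB=DU\ne0$, hence $g>0$, and $B$ is a strict supersolution at such a point. So $U\le B$, and
$$U(0,t)-U(0,s)\le E+C\sqrt h\qquad\text{for }s\le t\le t^*.$$
If $h_0$ is small, the right-hand side is less than $M/8$, so $t^*=s+h$. The lower bound follows by considering $-U$ and $-e$.
\end{proof}

\begin{proposition}\label{holder}
There are universal $\alpha_1\in(0,1)$, $\kappa_1\ge1$ and $c_1>0$ with the following property. If $\lambda\le1$ in $Q_1$ and $r\le r_0:=c_1N^{-\kappa_1}$, then
$$|U(x,t)-U(0,0)-DU(0,0)\cdot x|\le Cr(r/r_0)^{\alpha_1}\qquad\text{in }Q_r.$$
\end{proposition}

\begin{proof}
Let $\tau$ be a small universal constant, fixed below. Choose $0<\delta\le\delta(\tau)$ with $(1-\delta)^3\ge\tau^{\alpha_0}$, and let $\kappa_1:=1+1/\alpha_0$. Put
$$\Lambda_j:=(1-\delta)^j,\qquad r_j:=\tau^jr_0,\qquad s_j:=r_j/\sqrt{\Phi(\Lambda_j)}.$$
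Suppose that
\begin{equation}\label{ind2}
\lambda\le\Lambda_j\qquad\text{in }B_{r_j}\times(-s_j^2,0),
\end{equation}
as is true for $j=0$. Let $\tilde U$ be the rescaling of $U$ with radius $r_j$ and slope $\Lambda_j$. By \eqref{Nscale}, its law has integral $\tilde N\le N/\Lambda_j$. Apply Corollary \ref{dir} to $U$ with the radius $6Nr_j/\Lambda_j$, which is at most $1$ if $c_1$ is small. We find a unit vector $e$ such that, in $B_{6\tilde N}\times[-1,0]$,
$$5\tilde N\,\big|D\tilde U-|D\tilde U|e\big|\le\frac{CN}{\Lambda_j^2}\Big(\frac{Nr_j}{\Lambda_j}\Big)^{\alpha_0}\le CN^{1+\alpha_0}r_0^{\alpha_0}=Cc_1^{\alpha_0}.$$
We choose $c_1$ so that this is at most $\tau$. Lemma \ref{time}, centered at any $x\in B_{1/2}$, gives
\begin{equation}\label{tmod}
|\tilde U(x,t)-\tilde U(x,s)|\le\tau+C\sqrt{t-s}\qquad\text{if }-1\le s\le t\le0,\ t-s\le h_0,
\end{equation}
with $C$ independent of $\tau$. There are two cases.

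\textbf{First case:} $|D\tilde U|\le1-\delta$ in $Q_\tau$. Then \eqref{ind2} holds for $j+1$.

\textbf{Second case:} $\ell:=|D\tilde U(P_0)|>1-\delta$ at some $P_0\in Q_\tau$. Apply Lemma \ref{extremal} to $\tilde U$ with the zero vector and $\zeta=1$. In its notation, $T\ge1/16$ and $|t_1|\le2\tau^2$. By \eqref{ex1} and \eqref{tmod}, $|\phi|\le C\tau$ in $B_{1/8}\times(-T,0)$, now up to the top time. If $\tau$ is a small universal constant, Lemma \ref{lip}, rescaled with radius $1/8$ and slope $\ell$, gives $|D\tilde U-q_0|\le\ell/4$ in $Q_{1/32}$. By Lemma \ref{classical},
\begin{equation}\label{smooth}
|D^2\tilde U|+|\partial_t\tilde U|\le C\qquad\text{in }Q_{1/64}.
\end{equation}

Since $DU(0,0)\neq0$, the second case occurs for a first index $J$. We have $s_0=r_0$, $s_j\le r_j$ and $\tau(1-\delta)\le s_{j+1}/s_j\le\tau$. Choose $\alpha_1\in(0,1)$ with $(1-\delta)^{1-m/2}\le(\tau(1-\delta))^{\alpha_1}$. Then
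$$\Lambda_jr_j\le\Lambda_j^{1-m/2}s_j\le s_j(s_j/r_0)^{\alpha_1}.$$
Let $\mathcal R:=|U-U(0,0)-DU(0,0)\cdot x|$. For $j\le J$, \eqref{ind2} and repeated use of \eqref{tmod} give $\mathcal R\le C\Lambda_jr_j$ in $Q_{s_j}$. This proves the claim for $s_J/64\le r\le r_0$. For $r\le s_J/64$, \eqref{smooth} gives
$$\mathcal R\le C\Lambda_Jr_J(r/s_J)^2\le Cr(r/r_0)^{\alpha_1}\qquad\text{in }Q_r.\qedhere$$
\end{proof}

\section{Proof of the H\"older estimates for viscosity solutions}\label{sec5}

By Corollary \ref{lipcor} or by assumption, $u$ is $L$-Lipschitz in $x$ in $Q_{3/4}$ for some $L\ge1$. Let $F:=\|f\|_\infty$. In this section constants may also depend on $L$ and $F$, and in the first proof on $\|u\|_\infty$.

Fix $P_0=(x_0,t_0)\in Q_{1/2}$ and a small $r>0$. Apply Lemma \ref{approx} with $R:=r^{3/4}$, so that the error in \eqref{close} is $Fr^{3/2}$. Rescale $U_\eps$ at $(x_0,0,t_0)$ with slope $L'$ and radius $L^{-m/2}R/4$. The result $\tilde U_\eps$ is a regular solution in $Q_1$ with $|D\tilde U_\eps|\le1$. By \eqref{Nscale} its law has integral at most $CN$. The image of $Q_r(P_0)$ lies in $Q_{Cr^{1/4}}$.

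\begin{proof}[Proof of Theorem \ref{thmA}\,{\rm(a)}]
Let $\alpha:=\alpha_1/4$ and $\kappa:=8\kappa_1$. If $r\le cN^{-4\kappa_1}$, Proposition \ref{holder} applied to $\tilde U_\eps$ shows that $v_\eps$ differs from an affine function of $x$ by at most $CN^{\kappa_1}r^{1+\alpha}$ in $Q_r(P_0)$. Letting $\eps\to0$, we obtain
\begin{equation}\label{camp}
\inf_{l\text{ affine}}\ \sup_{Q_r(P_0)}|u(x,t)-l(x)|\le CN^\kappa r^{1+\alpha}.
\end{equation}
For $cN^{-4\kappa_1}\le r\le1/4$, \eqref{camp} holds because $u$ is bounded.

The rest is Campanato's argument. Comparing almost optimal affine functions at consecutive dyadic radii gives a single affine $l_{P_0}$ with
$$|u-l_{P_0}|\le CN^\kappa r^{1+\alpha}\quad\text{in }Q_r(P_0),\qquad0<r\le1/4.$$
Thus $Du(P_0)=Dl_{P_0}$, and taking $x=x_0$ gives the estimate in time. Let $P=(x,t)$ and $P'=(y,s)$ with $s\le t$ and $d:=|x-y|+|t-s|^{1/2}\le1/8$. Comparing $l_P$ and $l_{P'}$ on $Q_d(P')\subset Q_{2d}(P)$ gives $|Du(P)-Du(P')|\le CN^\kappa d^\alpha$. For distant points both estimates follow from the bounds for $u$ and $Du$.
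\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\alpha:=\alpha_0/4$. Apply Corollary \ref{dir} to $\tilde U_\eps$ and project onto $\R^n$. We see that, in $Q_r(P_0)$, $Dv_\eps$ lies within distance $Cr^\alpha$ of a fixed ray $[0,\infty)e_\eps$, where $e_\eps\in\R^n$ is a unit vector. Integrate along segments and let $\eps\to0$ along a subsequence. We obtain a unit vector $e=e(P_0,r)$ such that
\begin{equation}\label{mono}
u(y,t)\ge u(x,t)-E\qquad\text{whenever }(x,t),(y,t)\in\ol{Q_r(P_0)}\text{ and }(y-x)\cdot e\ge0,
\end{equation}
with $E=C_4r^{1+\alpha}$. This holds for all $r\le r_*$, where $r_*$ depends only on $n,p,m,L,F$.

\textbf{Step 1.} Suppose that two distinct unit vectors $e,e'$ satisfy \eqref{mono} with the same $r$ and $E$. Put $\vartheta:=|e-e'|$ and $\rho:=r/3$. We claim that
\begin{equation}\label{zig}
\osc_{B_\rho(x_0)}u(\cdot,t)\le16E/\vartheta\qquad\text{for }t_0-r^2<t\le t_0.
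\end{equation}
Take $x_0=0$ and omit $t$. The vector $\xi:=(e'-e)/\vartheta$ satisfies $\xi\cdot e'=\vartheta/2=-\xi\cdot e$. Using \eqref{mono} first for $e'$ and then for $e$, we get for $|\sigma|\le\rho$
$$u(\sigma e)\le u(\sigma e+\rho\xi)+E\le u\big((\sigma-\rho\vartheta/2)e\big)+2E.$$
Starting from $\sigma=\rho$, at most $4/\vartheta+1$ such steps lead to some $\sigma_*\in[-2\rho,-\rho]$. Moreover $u(\sigma_*e)-E\le u\le u(\rho e)+E$ in $B_\rho$. This proves \eqref{zig}.

\textbf{Step 2.} Suppose that $Du(P_0)$ exists and $\ell:=|Du(P_0)|>0$. Let $r\le r_*$, and let $e$ be any unit vector satisfying \eqref{mono} with $E=4C_4r^{1+\alpha}$. We claim that
\begin{equation}\label{tie}
|Du(P_0)-\ell e|\le Cr^\alpha.
\end{equation}
This is trivial if $r\ge c\ell$, so let $r<c\ell$ with $c$ small. For every $\rho\le r$ there is $t\in(t_0-\rho^2,t_0)$ with
\begin{equation}\label{lower}
\osc_{B_\rho(x_0)}u(\cdot,t)>\eta_1\rho\ell/L.
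\end{equation}
Otherwise Lemma \ref{lip} with $q_0=0$, rescaled with radius $\rho$ and slope $\ell/L\le1$, would give $|Du(P_0)|\le\ell/4$.

Set $e^0:=e$ and $e^i:=e(P_0,2^{-i}r)$ for $i\ge1$. Both $e^i$ and $e^{i+1}$ satisfy \eqref{mono} at the radius $2^{-i-1}r$, with $E=4C_4(2^{-i}r)^{1+\alpha}$. By \eqref{zig} and \eqref{lower},
$$|e^i-e^{i+1}|\le C(2^{-i}r)^\alpha/\ell.$$
So $e^i\to e^\infty$, with $|e-e^\infty|\le Cr^\alpha/\ell$. If $\xi\cdot e^\infty>0$, then \eqref{mono} at the radii $2^{-i}r$ shows that $\xi\cdot Du(P_0)\ge0$. Hence $Du(P_0)=\ell e^\infty$, and \eqref{tie} follows.

\textbf{Step 3.} Let $P,P'$ be as in the theorem, with $s\le t$ and $d:=|x-y|+|t-s|^{1/2}$. We may assume $2d\le r_*$. Both $Q_d(P)$ and $Q_d(P')$ are contained in $Q_{2d}(P)$. Therefore \eqref{tie} applies at $P$ and at $P'$, with $r=d$ and the same vector $e=e(P,2d)$. The triangle inequality completes the proof.
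\end{proof}

\section{Counterexamples}\label{sec6}

All examples depend on one space variable, denoted by $x$, and have $f=0$. For increasing solutions the equation is $u_t=(p-1)\Phi(u_x)u_{xx}$, and $v=u_x$ solves
\begin{equation}\label{filt}
v_t=(p-1)W_{xx},\qquad W:=\int_1^v\Phi(\sigma)\,d\sigma.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}\,{\rm(b)}]
Let $V$ solve $(p-1)\Phi(V)V'=2-V$ with $V(0)=1$. Because $N=\infty$, $V$ is defined on all of $\R$ and increases from $0$ to $2$. For every $K>0$, the travelling wave $V(K(x-Kt))$ solves \eqref{filt}.

We solve \eqref{filt} for $|x|<2$ with the data
$$v=1\ \text{ for }t\le0,\qquad v(2,t)=1,\qquad v(-2,t)=\mu(t),$$
where $\mu$ is continuous, positive and nonincreasing, and equals $1$ for $t\le0$. On time intervals where $\mu$ is bounded below, this is a uniformly parabolic filtration problem. It has a unique continuous solution, and the comparison principle holds; see \cite{LSU,V07}. We have $\mu(t)\le v\le1$, and $W\in C^{2,1}$ in the interior by the Schauder estimates. Comparison with time translates shows that $v$ is nonincreasing in $t$. So $W$ is concave in $x$. Since $W\le0=W(2,t)$, both $W$ and $v$ are nondecreasing in $x$.

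We construct $\mu$ on successive intervals $[t_j,t_{j+1}]$, with $t_0=0$, together with points $x_j\in(-2^{-j},0)$, so that
\begin{equation}\label{cex}
v(0,t_j)\ge\tfrac12+2^{-j-1},\qquad v(x_j,t_{j+1})=\tfrac14,\qquad0<t_{j+1}-t_j\le2^{-j-2}.
\end{equation}
The first inequality holds for $j=0$. Given $t_j$, choose $x_j$ with $v(x_j,t_j)>1/4$. For a large $K$, set
$$\mu(t):=\min\big\{\mu(t_j),\,V(-K^2(t-t_j))\big\}\qquad\text{for }t\ge t_j.$$
By comparison, $v\le V\big(K(x+2-K(t-t_j))\big)$ for $0\le t-t_j\le3/K$. In particular $v(x_j,t_j+3/K)\le V(-K)<1/4$. So there is a first time $t_{j+1}\in(t_j,t_j+3/K)$ with $v(x_j,t_{j+1})=1/4$.

In $[x_j,2]\times[t_j,t_{j+1}]$ we have $1/4\le v\le1$. There $W_t=(p-1)\Phi(v)W_{xx}$, with a coefficient bounded independently of $K$. For each $\eta>0$, comparison gives
$$W\ge W(0,t_j)-\eta-A\big(x^2+C(t-t_j)\big)$$
in this rectangle, with $A$ independent of $K$. Hence $v(0,t_{j+1})\ge v(0,t_j)-2^{-j-2}$ if $K$ is large. This completes the induction.

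Let $t_\infty:=\lim t_j$, and define for $|x|<1$ and $t<t_\infty$
$$u(x,t):=\int_1^xv(y,t)\,dy+(p-1)\int_0^tW_x(1,s)\,ds.$$
This is a classical solution with $0<u_x\le1$. It is bounded because, by concavity, $0\le W_x(1,s)\le-W(0,s)\le\int_{1/2}^1\Phi$. By \eqref{cex},
$$u_x(0,t_{j+1})-u_x(x_j,t_{j+1})\ge1/4,$$
while $x_j\to0$. A translation in time moves $t_\infty$ to $0$ and finishes the proof.
\end{proof}

\begin{remark}\label{remN}
The constant in Theorem \ref{thmA}(a) must grow at least like $N^\alpha$. Let $N<\infty$, and let $V$ solve $(p-1)\Phi(V)V'=1-V$ with $V(0)=1/2$. Since $\int_0^{1/2}\Phi\ge N/2$, we have $0<V<1$ on $(-K,\infty)$, where $K:=(p-1)N/2$. The function
$$u(x,t):=x-\int_0^{x-Kt}\big(1-V(K\xi)\big)\,d\xi$$
solves the equation in $Q_1$ and is bounded by a universal constant. At $t=0$, its derivative $V(Kx)$ increases from $1/2$ to $3/4$ on an interval of length at most $C/N$.
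\end{remark}

\begin{remark}\label{remLip}
Let $\Phi(s)=s^\gamma$ with $\gamma<-2$, and let $\theta:=1+2/\gamma\in(0,1)$. The function
$$u(x,t):=\big(2(p-1)\theta^{1+\gamma}(1-t)\big)^{-1/\gamma}\,|x|^{\theta-1}x$$
solves the equation classically for $x\neq0$, and no test function touches it at $x=0$. It is therefore a bounded viscosity solution that is not Lipschitz.
\end{remark}

\section{Proofs of the Lipschitz estimate and of the approximation lemma}\label{sec7}

\subsection{Proof of Lemma \ref{lip}}
We use the method of Ishii and Lions \cite{IL} twice, as in \cite{AR}: first for a H\"older modulus and then for a Lipschitz one. Write $\eta=\eta_1$ and $\theta:=1-\frac1{m+2}$. For $0\le s\le2$ let
$$\omega_1(s):=s^\theta,\qquad\omega_2(s):=\tfrac14\big(s-\tfrac13s^{3/2}\big).$$
We show that
\begin{equation}\label{modulus}
w(x_0,t_0)-w(y,t_0)\le\omega(|x_0-y|)\qquad\text{for all }y\in B_1,
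\end{equation}
first for $\omega=\omega_1$ and $(x_0,t_0)\in Q_{3/4}$, then for $\omega=\omega_2$ and $(x_0,t_0)\in Q_{1/2}$. The second statement implies the lemma.

If \eqref{modulus} fails, then for a small $\sigma>0$ the function
$$w(x,t)-w(y,t)-\omega(|x-y|)-400\eta\big(|x-x_0|^2+(t-t_0)^2\big)-\sigma/|t|$$
is positive somewhere. Where it is positive, $|x-x_0|\le1/20$, $|t-t_0|\le1/20$, $|t|\ge\sigma/\eta$ and $\omega(|x-y|)\le\eta$. So for small $\eta$ it has a positive interior maximum at some $(x,y,t)$, and $s:=|x-y|>0$ is as small as we wish. Put
$$\xi:=(x-y)/s,\qquad q_y:=q_0+\omega'(s)\xi,\qquad q_x:=q_y+800\eta(x-x_0).$$
In the first case $\omega'(s)\ge4$, and in the second $1/16\le\omega'(s)\le1/4$. In both, every vector on the segment $[q_x,q_y]$ has length comparable to $\omega'(s)$. Hence $a(q_x),a(q_y)\ge2\mu\Id$ with $\mu:=c\,\Phi(\omega'(s))$.

Double the time variable with a quadratic penalty and apply the theorem on sums \cite[Theorem 3.2]{CIL} in space-time. As the penalty tends to infinity, the maximum points accumulate at a maximum point as above. Up to errors that tend to zero with the auxiliary parameters, we obtain symmetric matrices $X,Y$ such that
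$$-C\eta\le a(q_x):(X+800\eta\Id)-a(q_y):Y$$
and, for all vectors $h,h'$,
$$Xh\cdot h-Yh'\cdot h'\le Z(h-h')\cdot(h-h'),\qquad Z:=\omega''(s)\,\xi\otimes\xi+\frac{\omega'(s)}s(\Id-\xi\otimes\xi).$$
Let $S_x:=(a(q_x)-\mu\,\xi\otimes\xi)^{1/2}$, and define $S_y$ likewise. Both matrices are at least $\sqrt\mu\,\Id$, so by \eqref{ell}
$$|S_x-S_y|\le C\sqrt\mu\,|q_x-q_y|/\omega'(s).$$
Apply the matrix inequality to $(\sqrt\mu\,\xi,-\sqrt\mu\,\xi)$ and to the pairs of corresponding columns of $S_x$ and $S_y$, and add the results. This gives
\begin{equation}\label{IL}
-C\eta\le\mu\Big(4\omega''(s)+C\frac{|q_x-q_y|^2}{s\,\omega'(s)}+C\eta\Big).
\end{equation}

Let $\omega=\omega_1$. Since $|q_x-q_y|\le C\eta$, the bracket is at most $-cs^{\theta-2}$ for small $\eta$. Also $\mu\ge cs^{m(1-\theta)}\ge cs$. So the right-hand side of \eqref{IL} is at most $-c$, a contradiction for small $\eta$.

Let $\omega=\omega_2$. Now $(x,t)\in Q_{3/4}$, and the first case gives
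$$400\eta|x-x_0|^2\le w(x,t)-w(y,t)\le s^\theta\le s^{1/2}.$$
Thus $|q_x-q_y|^2\le C\eta s^{1/2}$. As $\omega''(s)=-s^{-1/2}/16$ and $\mu\ge c$, \eqref{IL} is again impossible for small $\eta$.\qed

\subsection{A strong maximum principle}
The integral condition in the next lemma is of the type found by V\'azquez \cite{V84}.

\begin{lemma}\label{hopf}
Let $J$ be an interval containing $t_0$, possibly as an endpoint. Let $w$ be upper semicontinuous in $B_\rho(x_0)\times J$, and suppose that $w-g(t)$ has a maximum at $(x_0,t_0)$, where $g\in C^1$. Assume that, for some $\delta>0$, the inequality $\partial_t\varphi\le a(D\varphi):D^2\varphi$ holds at every relative local maximum of $w-\varphi$, $\varphi\in C^{2,1}$, at which $D\varphi\ne0$ and $w>w(x_0,t_0)-\delta$. If $g'(t_0)>0$ or $N=\infty$, then $w(\cdot,t_0)$ is constant near $x_0$.
\end{lemma}

\begin{proof}
Normalize so that $\bar w:=w-g\le0$ and $\bar w(x_0,t_0)=0$. If the conclusion fails, there is a ball $B_R(y)$ with $\ol{B_{2R}(y)}\subset B_\rho(x_0)$ such that $\bar w(\cdot,t_0)$ is negative in $B_R(y)$ and vanishes at some point of $\partial B_R(y)$. Let $M:=0$ if $g'(t_0)>0$, and $M:=1-g'(t_0)$ otherwise. For small $\eta>0$ solve
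$$(p-1)\sigma'(r)=-\frac{2n}R\sigma-\frac M{\Phi(\sigma)},\qquad\sigma(R/2)=\eta.$$
The solution stays positive for all $r\geq R/2$. This is clear if $M=0$. If $N=\infty$, then $\sum_j\min\{1,2^{-j}\Phi(2^{-j})\}=\infty$, so $\int_0\min\{1/\sigma,\Phi(\sigma)\}\,d\sigma=\infty$ and $\sigma$ cannot reach zero.

The function $\chi(x):=\int_{|x-y|}^R\sigma$ satisfies $D\chi\ne0$, $|\chi|\le\eta R$ and $a(D\chi):D^2\chi\ge M$ for $R/2\le|x-y|\le2R$. Maximize $\bar w+\chi-(t-t_0)^2$ over this annulus and over $t\in J$ with $|t-t_0|\le\tau$. The maximum is nonnegative. If first $\tau$ and then $\eta$ are small, the function is negative on both spheres and for $|t-t_0|=\tau$, and $w>w(x_0,t_0)-\delta$ at the maximum point. The hypothesis then gives $g'(t)+2(t-t_0)\le-M$ there. This is impossible for small $\tau$.
\end{proof}

\subsection{Proof of Lemma \ref{approx}}
\textbf{Step 1. The approximating problems.} Test functions for $u$ have gradients of length at most $L$. So we may replace $\Phi(s)$ by $\Phi(\min\{s,L\})$, which preserves \eqref{law} and $N$. Mollify $\Phi$ in the variable $\log s$ and normalize at $s=1$. This gives smooth laws $\Phi_\eps$ satisfying \eqref{law}, with $\Phi_\eps/\Phi\to1$ uniformly. Put
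$$a_\eps(q):=\Phi_\eps\big(\sqrt{|q|^2+\eps^2}\big)\Big(\Id+(p-2)\frac{q\otimes q}{|q|^2+\eps^2}\Big).$$
Write $Q_R(P_0)=B\times(t_1,t_0)$, fix $t_2\in(t_0,0)$, and let $Q:=B\times(t_1,t_2)$. For fixed $\eps$, the matrix $a_\eps$ is smooth, bounded and uniformly elliptic, and $(1+|q|)|Da_\eps|$ is bounded. By \cite[Chapter VI, Theorem 4.4]{LSU}, used in the same way in \cite{IJS}, there is $v_\eps\in C^\infty(Q)\cap C(\ol Q)$ with
$$\partial_tv_\eps=a_\eps(Dv_\eps):D^2v_\eps\ \text{ in }Q,\qquad v_\eps=u\ \text{ on the parabolic boundary of }Q.$$
The $v_\eps$ are uniformly bounded by the maximum principle. The function $U_\eps=v_\eps+\eps x_{n+1}$ solves the equation with the law $\Phi_\eps$, and $DU_\eps\ne0$.

The lateral data are attained uniformly in $\eps$. Indeed, let $x_*\in\partial B$, let $y$ be the center of the exterior unit ball at $x_*$, and set $\chi:=1-|x-y|^{-K}$. For large $K$ we have $a_\eps(q):D^2\chi\le-c(L)<0$ in $B$, for all $q$ and small $\eps$. So for each $\eta>0$ there are $A,A'$, independent of $\eps$, such that
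\begin{equation}\label{lateral}
|v_\eps(x,t)-u(x_*,t_*)|\le\eta+A(t-t_*)^2+A'\chi(x)\qquad\text{in }Q.
\end{equation}

\textbf{Step 2. Doubling the variables.} We turn to \eqref{close}. The translation argument below is modelled on the comparison proofs in \cite{Dem}. The function $w:=u-F(t-t_1)$ is a subsolution with zero right-hand side. By symmetry, it suffices to rule out that
$$\sup_{Q_R(P_0)}(w-v_\eps)\ge2\eta_0>0$$
along a sequence $\eps\to0$. Suppose this happens. Let $\sigma:=\eta_0(t_2-t_0)$, and let $\mathcal K\subset Q_{3/4}$ be a compact neighborhood of $\ol Q$. For small $\tau>0$ and $|\xi|\le\tau$, let $M_\eps(\xi)$ be the maximum of
$$\Theta_\xi[v_\eps]:=w(x,t)-v_\eps(y,s)-\frac{|x-y-\xi|^2+(t-s)^2}{2\tau}-\frac\sigma{t_2-s}$$
over $(x,t)\in\mathcal K$ and $(y,s)\in\ol B\times[t_1,t_2)$. Then $M_\eps\ge\eta_0/2$. The functions $M_\eps$ are equi-Lipschitz, so along a subsequence they converge to some $M$. Along this subsequence define
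$$\uv(y,s):=\liminf_{\eps\to0,\ (y',s')\to(y,s)}v_\eps(y',s').$$
Then $M(\xi)=\max\Theta_\xi[\uv]$. Fix $\tau$ so small that, at all these maximum points, $(x,t)$ is interior to $\mathcal K$ and $v_\eps(y,s)$, respectively $\uv(y,s)$, is less than $u(y,s)-\eta_0/4$. In particular $(y,s)\in Q$ for $v_\eps$.

Fix $\xi$, let $(x,t,y,s)$ maximize $\Theta_\xi[v_\eps]$, and put $q_\eps:=(x-y-\xi)/\tau$. We claim that $q_\eps\to0$. At $(y,s)$ we have
$$Dv_\eps=q_\eps,\qquad D^2v_\eps\ge-\Id/\tau,\qquad\partial_tv_\eps\le1/\tau,$$
and $|q_\eps|\le L$. Suppose that $|q_\eps|$ stays away from zero along a subsequence. Then the equation for $v_\eps$ shows that $D^2v_\eps(y,s)$ is bounded. Moving $(x,t)$ and $(y,s)$ together, we see that a translate of $v_\eps+\sigma/(t_2-\cdot)$, plus a constant, touches $w$ from above. Hence
$$\frac\sigma{(t_2-t_1)^2}\le\big(a(q_\eps)-a_\eps(q_\eps)\big):D^2v_\eps(y,s)\to0,$$
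a contradiction.

Evaluating $\Theta_{\xi'}[v_\eps]$ at the same point and letting $\eps\to0$, we get
$$M(\xi')\ge M(\xi)-|\xi'-\xi|^2/(2\tau)\qquad\text{for all }|\xi|,|\xi'|\le\tau.$$
So $M$ is constant.

Let $(\bar x,\bar t,\bar y,\bar s)$ be any maximum point of $\Theta_0[\uv]$. As a function of $\xi$, $\Theta_\xi[\uv](\bar x,\bar t,\bar y,\bar s)$ is maximal at $\xi=0$, so $\bar x=\bar y$. By \eqref{lateral}, $\bar x\in B$. Moreover $\Theta_{x-y}[\uv](x,t,y,s)\le M$ whenever $|x-y|\le\tau$. It follows that $w-g_1$ has a local maximum at $(\bar x,\bar t)$, and that $\uv-g_2$ has a local minimum at $(\bar x,\bar s)$ relative to $B\times[t_1,t_2)$, where
$$g_1(t):=\frac{(t-\bar s)^2}{2\tau},\qquad g_2(s):=-\frac{(\bar t-s)^2}{2\tau}-\frac\sigma{t_2-s}.$$
Note that $g_1'(\bar t)>g_2'(\bar s)$.

We also record a stability property. Suppose that $\uv-\varphi$ has a strict relative local minimum at a point where $\uv<u$. Along a subsequence, $v_\eps-\varphi$ has local minima at points converging to it, and the values of $v_\eps$ there converge to that of $\uv$. These points lie in $Q$, because $v_\eps=u$ on the parabolic boundary. In particular, $\uv$ satisfies the supersolution inequality for test functions with nonzero gradient wherever $\uv<u$, even at the time $t_1$.

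\textbf{Step 3. The contradiction.} Suppose first that $N=\infty$. The set of $x\in\ol B$ for which $(x,\bar t,x,\bar s)$ maximizes $\Theta_0[\uv]$ is nonempty, closed and contained in $B$. By Lemma \ref{hopf}, applied to $w$ and to $-\uv$, it is also open. This is impossible.

Suppose now that $N<\infty$. Let $\Psi(s)=\int_0^s\Phi$, and for $\eta>0$ put $\chi(r):=\int_0^r\Psi^{-1}(\eta\varrho)\,d\varrho$. Then $\chi(|y-\bar x|)$ is $C^2$, and for $r>0$
$$\Phi(\chi')\chi''=\eta,\qquad\Phi(\chi')\chi'/r\le\eta.$$
Hence $0\le a_\eps(D\chi):D^2\chi\le C\eta$ for small $\eps$, also at $y=\bar x$ by continuity. Apply the stability property to $\varphi=g_2(s)-\chi(|y-\bar x|)-(s-\bar s)^2$. The equation for $v_\eps$ gives $g_2'(\bar s)\ge-C\eta$. Since $\eta$ is arbitrary, $g_1'(\bar t)>g_2'(\bar s)\ge0$. By Lemma \ref{hopf}, $w(\cdot,\bar t)$ is constant near $\bar x$. Then Definition \ref{def}(ii) gives $g_1'(\bar t)\le0$, a contradiction. This proves \eqref{close}.

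\textbf{Step 4. The gradient bound.} Let $r:=L^{-m/2}R/4$. For small $\eps$ we have $\Phi_\eps\ge L^{-m}/2$, so $r^2/\Phi_\eps\le R^2/8$. By \eqref{close}, the oscillation of $U_\eps(\cdot,t)$ on balls of radius $r$ lying over $Q_R(P_0)$ is at most $C(m,L,F)\,r$. Rescale $U_\eps$ with radius $r$ and a large slope $L'$ at any point lying over $Q_{R/2}(P_0)$. Lemma \ref{lip} with $q_0=0$ gives $|DU_\eps|\le L'$ there.\qed

\begin{remark}
We have not tried to optimize $\alpha$ and $\kappa$, and we do not know whether the factor $N^\kappa$ can be replaced by the lower bound $N^\alpha$ of Remark \ref{remN}. We also leave open whether bounded solutions are Lipschitz for $\gamma=-2$, and whether Theorem \ref{thmA}(a) holds for Lipschitz solutions when $m\ge2$.
\end{remark}

\end{document}
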